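# A short proof of Knop's semisimplicity theorem for tensor envelopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knop proved that the tensor envelope of a subobject-finite exact Mal'cev category is semisimple modulo negligible morphisms, and he classified the simple objects. We give a short proof of the full theorem. It uses only the elementary calculus of relations, Maschke's theorem, Fitting's lemma and the identity tr(ab) = tr(ba). We also show that the exactness hypothesis cannot be dropped.

## 1. The theorem

We use the definitions of [Kn, §§2–4].

**Regular categories.** Given a nonempty category $\mathcal A$, adjoin a new strictly initial object $\varnothing$. We call $\mathcal A$ *regular* if the enlarged category has finite limits and images, and its surjections are stable under pull-back. Here a *surjection* is a morphism whose image is its target, and an *injection* is a monomorphism. Limits are taken in the enlarged category. The letters $x,y,z,u$ denote objects of $\mathcal A$.

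A *relation* $r\colon x\rightsquigarrow y$ is a subobject of $x\times y$. Its product $sr$ with $s\colon y\rightsquigarrow z$ is the image of $r\times_y s\to x\times z$. A regular category is

- *subobject finite* if every object has finitely many subobjects;
- *Mal'cev* if every reflexive relation is an equivalence relation;
- *exact* if every equivalence relation is the kernel pair of a surjection.

We write $z\prec x$ if there are an injection $m\colon u\to x$ and a surjection $q\colon u\to z$ that are not both isomorphisms.

**The tensor envelope.** Let $K$ be a field. A *degree function* $\delta$ assigns an element of $K$ to each surjection of $\mathcal A$. It is multiplicative, equals 1 on identities, and is invariant under pull-back in $\mathcal A$.

Consider the category with objects $[x]$ in which $\operatorname{Hom}([x],[y])$ has a basis $\langle r\rangle$ indexed by the nonempty relations $r\colon x\rightsquigarrow y$. Put $\langle\varnothing\rangle=0$. Composition is
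$$\langle s\rangle\langle r\rangle=\delta(r\times_y s\twoheadrightarrow sr)\,\langle sr\rangle, \tag{1}$$
read as $0$ if $sr=\varnothing$. Adjoining finite direct sums and images of idempotents gives $\mathcal T=\mathcal T(\mathcal A,\delta)$.

This is a tensor category, meaning rigid symmetric monoidal, with $[x]\otimes[y]=[x\times y]$. It therefore has a linear trace with values in $\operatorname{End}(\mathbf 1)$, and $\operatorname{tr}(ab)=\operatorname{tr}(ba)$. A morphism $f\colon X\to Y$ is *negligible* if $\operatorname{tr}(fg)=0$ for all $g\colon Y\to X$. As in any tensor category, the negligible morphisms form a tensor ideal $\mathcal N$. So $\overline{\mathcal T}=\mathcal T/\mathcal N$ is a tensor category with the same objects.

**The labels.** From now until the end of §4, $\mathcal A$ is subobject finite, exact and Mal'cev, $K$ is any field of characteristic zero, and $\delta$ is arbitrary.

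The finite group $G_x=\operatorname{Aut}(x)$ acts on $[x]$ through graphs of automorphisms. By Maschke's theorem, each irreducible $K$-representation $\pi$ of $G_x$ is isomorphic to $K[G_x]e_\pi$ for a primitive idempotent $e_\pi$. Let $[x]^\pi$ be the image of $e_\pi$ on $[x]$. This is Knop's $\pi^*\otimes_{K[G_x]}[x]$, and $[x]$ is a direct sum of copies of the objects $[x]^\pi$. Let $\widehat{\mathcal T}$ be the class of isomorphism classes of pairs $(x,\pi)$.

**Theorem** (Knop [Kn, Theorem 6.1]).

1. *$\overline{\mathcal T}$ is a semisimple, hence abelian, tensor category.*
2. *For each $(x,\pi)\in\widehat{\mathcal T}$ there is, up to isomorphism, at most one simple object $M^{(x,\pi)}$ of $\overline{\mathcal T}$ that occurs in $[x]^\pi$ but in no $[z]$ with $z\prec x$.*
3. *Let $\widehat{\mathcal T}_\delta$ consist of the pairs for which $M^{(x,\pi)}$ exists. Then $(x,\pi)\mapsto M^{(x,\pi)}$ is a bijection from $\widehat{\mathcal T}_\delta$ to the isomorphism classes of simple objects.*
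4. *If $\mathcal N=0$, then $\widehat{\mathcal T}_\delta=\widehat{\mathcal T}$.*

## 2. Previous work and what is new

Deligne [De] treated the case where $\mathcal A$ is the opposite of the category of finite sets. Knop's proof extends his method. Later work still relies on it ([Kn2, §2], [FM, §2]), and I know of no shorter proof.

Over an algebraically closed field, Flake and Gruber [FG] identify $\mathcal T$ with the tilting objects of a monoidal highest weight category. This gives much more information about $\mathcal T$, but it requires triangular categories and semi-infinite Ringel duality.

Knop works in $\overline{\mathcal T}$ and uses nondegeneracy of the trace pairing to split simple objects off $[x]$ one at a time. We stay in $\mathcal T$ and show by a short induction that certain traces vanish (Lemma 3). We also replace his diagram arguments about subquotients by a count of relations. The table shows what this removes.

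| Ingredient of the proof in [Kn] | Replacement here |
|---|---|
| Reduction to $\operatorname{End}(\mathbf 1)=K$ through the Möbius algebra (Theorem 3.6) | Not needed |
| The push-out theorem [CKP, Theorem 5.7] and the Goursat core of a relation (§5) | The identity $rr^\circ r=r$, proved in (4) |
| Well-foundedness of $\prec$ (Lemma 2.6) and minimality of the core (Lemma 5.2) | One counting remark, (3) |
| Lifting of idempotents and the theory of $\varepsilon$-semisimple objects (4.1–4.7) | Fitting's lemma and Lemma 3 |

The proof takes only the construction of $\mathcal T$ from [Kn]. Along the way it classifies the indecomposable objects of $\mathcal T$ itself, for every $\delta$ and every field of characteristic zero (Lemma 2). Knop also asked whether exactness is required. In §5 we show that it is, by an example that appears to be new.

Several ideas are borrowed, although we prove what we use.

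- The statement of Lemma 1(c) is Knop's [Kn, Corollary 5.3].
- The identity $rr^\circ r=r$ is the classical difunctionality of relations in Mal'cev categories [CLP].
- Lemma 2 extends the classification that Comes and Ostrik give in Deligne's case [CO, §3.1].
- Rotating a morphism through a smaller object is familiar from computations of traces of categories [EL].
- The last step, from vanishing traces to semisimplicity, is the standard one [BC, AK, EO].

## 3. Two standard tools

**Relations.** The following rules hold in every regular category ([FS, §1.56], [CKP, §2]). The product of relations is associative and preserves inclusions. Transposition $r\mapsto r^\circ$ reverses products. Identifying morphisms with their graphs, we have:

- **(R1)** A relation with projections $f\colon r\to x$ and $g\colon r\to y$ equals $gf^\circ$.
- **(R2)** For a morphism $f$, the relation $f^\circ f$ is its kernel pair, and $ff^\circ f=f$. Moreover $f^\circ f=1$ if $f$ is injective, and $ff^\circ=1$ if $f$ is surjective.
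- **(R3)** If $r^\circ r=1$ and $rr^\circ=1$, then $r$ is an isomorphism, that is, both of its projections are invertible.

If the projection $r\to x$ is injective, then so is $r\times_y s\to x\times z$, because the $x$-coordinate determines the $y$-coordinate. So (1) gives
$$\langle s\rangle\langle r\rangle=\langle sr\rangle\quad\text{whenever } r\to x \text{ is injective.} \tag{2}$$
By (1), the map $\langle r\rangle\mapsto\langle r^\circ\rangle$ reverses composition.

**Fitting's lemma.** Suppose a nonzero finite-dimensional algebra has no idempotents except 0 and 1. Then its non-invertible elements are nilpotent and form an ideal [La, §19].

In $\mathcal T$, Hom spaces are finite-dimensional and idempotents split. So every object is a finite direct sum of indecomposable objects, and Fitting's lemma applies to their endomorphism algebras. We use "summand" to mean "isomorphic to a direct summand". For indecomposable $M$ and $M'$ we obtain:

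- **(F1)** If $1_M$ is a sum of morphisms factoring through objects $X_i$, then $M$ is a summand of some $X_i$. Indeed, one of the terms is invertible. This applies in particular when $M$ is a summand of $\bigoplus X_i$.
- **(F2)** If $f\colon M\to M'$ and $g\colon M'\to M$ have $fg$ invertible, then $f$ is an isomorphism. Indeed, $g(fg)^{-1}f$ is a nonzero idempotent, so it equals $1_M$.

## 4. The proof

Let $n(x)$ be the number of relations $x\rightsquigarrow x$. Let $I_x$ be the ideal of $\mathcal T$ consisting of sums of morphisms that factor through objects $[z]$ with $z\prec x$.

**Lemma 1.**

(a) *If $z\prec x$, then $n(z)<n(x)$.*

(b) *If $r\colon x\rightsquigarrow y$ is not an isomorphism, then $\langle r\rangle$ lies in $I_x$ or in $I_y$.*

(c) $\operatorname{End}([x])=K[G_x]\oplus I_x([x],[x])$.

*Proof.* (a) For relations $s\colon y\rightsquigarrow y'$ and $t\colon y'\rightsquigarrow y$, we have:
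$$\text{if } ts=1_y, \text{ then } n(y)\le n(y'), \text{ and equality forces } st=1_{y'}. \tag{3}$$
Indeed, $r\mapsto srt$ has the left inverse $r'\mapsto tr's$. If it is onto, then $1=srt$ for some $r$, and then $r=ts=1$.

Let $m,q$ witness $z\prec x$, and put $a=qm^\circ$. Then $aa^\circ=1_z$ by (R2). The projections $m,q$ of $a$ are not both invertible, so $a^\circ a\ne1_x$ by (R3). Now apply (3).

(b) We may assume $r\neq\varnothing$. Write $r=gf^\circ$ as in (R1). The relation $(f^\circ f)(g^\circ g)$ is reflexive, hence symmetric by the Mal'cev property. This says that $f^\circ f$ and $g^\circ g$ commute. Therefore
$$rr^\circ r=g(f^\circ f)(g^\circ g)f^\circ=(gg^\circ g)(f^\circ ff^\circ)=r. \tag{4}$$

Factor $f=me$, with $e\colon r\to u$ surjective and $m\colon u\to x$ injective. The relation $eg^\circ ge^\circ$ contains $ee^\circ=1_u$. Since $\mathcal A$ is Mal'cev and exact, it equals $q^\circ q$ for a surjection $q\colon u\to z$. With $a=qm^\circ$ we get $r^\circ r=mq^\circ qm^\circ=a^\circ a$. By (4) and (2),
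$$\langle r\rangle=\langle ra^\circ a\rangle=\langle ra^\circ\rangle\langle a\rangle ,$$
so $\langle r\rangle$ factors through $[z]$.

If $r^\circ r\ne1_x$, then $m$ and $q$ are not both invertible, so $z\prec x$ and $\langle r\rangle\in I_x$. Symmetrically, $rr^\circ\ne1_y$ implies $\langle r\rangle\in I_y$. By (R3), one of these two cases occurs.

(c) By (b), the two subspaces span. The second is spanned by multiples of elements $\langle ts\rangle$ with $s\colon x\rightsquigarrow z$, $t\colon z\rightsquigarrow x$ and $z\prec x$. No such $ts$ is an automorphism $h$, since $(h^{-1}t)s=1_x$ would give $n(x)\le n(z)$ by (3), contrary to (a). So the sum is direct. ∎

Call an indecomposable object $M$ of $\mathcal T$ *$x$-old* if it is a summand of some $[z]$ with $z\prec x$. By (F1), this is equivalent to $1_M\in I_x$.

**Lemma 2.** *Up to isomorphism, $[x]^\pi$ has exactly one indecomposable summand $L(x,\pi)$ that is not $x$-old. Every non-invertible endomorphism of $L(x,\pi)$ lies in $I_x$. The map $(x,\pi)\mapsto L(x,\pi)$ is a bijection from $\widehat{\mathcal T}$ to the isomorphism classes of indecomposable objects of $\mathcal T$.*

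*Proof.* By Lemma 1(c),
$$\operatorname{Hom}([x]^\pi,[x]^\sigma)/I_x=e_\sigma K[G_x]e_\pi. \tag{5}$$
By Schur's lemma, this is a division algebra $D$ if $\sigma=\pi$, and it is zero if $\sigma\not\cong\pi$.

Decompose $[x]^\pi$ into indecomposables. The projectors map to orthogonal idempotents of $D$ with sum 1. So one of them maps to 1 and the others lie in $I_x$. Thus exactly one term $L=L(x,\pi)$ is not $x$-old, and $\operatorname{End}(L)/I_x=D$. By (F1), every indecomposable summand of $[x]^\pi$ is isomorphic to one of the terms. A non-invertible endomorphism of $L$ is nilpotent, so it vanishes in $D$. This proves the first two claims.

*Surjectivity.* By (F1), any indecomposable $M$ is a summand of some $[x]$. Choose $x$ with $n(x)$ minimal. Then $M$ is not $x$-old by Lemma 1(a), and it is a summand of some $[x]^\pi$ by (F1). So $M\cong L(x,\pi)$.

*Injectivity.* Suppose $L=L(x,\pi)\cong L(y,\sigma)$. Then $1_L$ factors through a morphism $[x]^\pi\to[y]^\sigma$, and hence through a morphism $[x]\to[y]$. If $x\not\cong y$, Lemma 1(b) gives $1_L\in I_x+I_y$. By (F1), $L$ would then be $x$-old or $y$-old, which it is not. So we may assume $y=x$. Since $1_L\notin I_x$, the space (5) is nonzero, and $\pi\cong\sigma$. ∎

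**Lemma 3.** *Every non-invertible endomorphism $f$ of an indecomposable object $M$ has trace zero.*

*Proof.* Let $M$ be a summand of $[x]$, and use induction on $n(x)$. By Lemma 1(a) and the induction hypothesis, the claim holds for all $x$-old objects. So we may assume $M=L(x,\pi)$.

Then $f\in I_x$ by Lemma 2. Decomposing the objects $[z]$ into indecomposables, we can write $f=\sum a_ib_i$ with $b_i\colon M\to M_i$ and $a_i\colon M_i\to M$, where each $M_i$ is $x$-old. Since $M_i\not\cong M$, the endomorphism $b_ia_i$ of $M_i$ is not invertible, by (F2). Hence
$$\operatorname{tr}f=\sum_i\operatorname{tr}(a_ib_i)=\sum_i\operatorname{tr}(b_ia_i)=0. \qquad ∎$$

**Proof of the Theorem.** Let $f\colon M\to M'$ be a non-isomorphism between indecomposables. By (F2) and Lemma 3, $\operatorname{tr}(fg)=0$ for all $g$. So $f$ is negligible.

Say that an indecomposable $M$ *survives* if $1_M\notin\mathcal N$. In $\overline{\mathcal T}$, every object is a finite direct sum of survivors. By the previous paragraph, each survivor has a division algebra of endomorphisms in $\overline{\mathcal T}$. Also, survivors that are not isomorphic in $\mathcal T$ have no nonzero morphisms between them in $\overline{\mathcal T}$.

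So $\overline{\mathcal T}$ is equivalent to a direct sum of categories of finite-dimensional vector spaces over division algebras. It is therefore semisimple abelian, which proves (1) of the Theorem. Its simple objects, up to isomorphism, correspond bijectively to the $\mathcal T$-isomorphism classes of survivors.

Decomposing an object $X$ in $\mathcal T$ shows that a survivor occurs in $X$ in $\overline{\mathcal T}$ exactly when it is a summand of $X$ in $\mathcal T$. By Lemma 2, a survivor therefore satisfies the conditions of part 2 exactly when it is isomorphic to $L(x,\pi)$. This proves part 2 and shows that
$$\widehat{\mathcal T}_\delta=\{(x,\pi): L(x,\pi)\text{ survives}\},\qquad M^{(x,\pi)}=L(x,\pi).$$
Part 3 is now the bijection of Lemma 2, restricted to survivors. If $\mathcal N=0$, every indecomposable survives, which is part 4. ∎

## 5. Neither exactness nor the Mal'cev condition can be dropped

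This section is not needed for the proof. Knop writes of these two hypotheses that "it is not clear whether they are required" [Kn, §1].

If $\overline{\mathcal T}$ is abelian and $f^2=0$, then $\operatorname{tr}f=0$. Indeed, the trace descends to $\overline{\mathcal T}$. There we can write $f=ip$ with $i$ monic and $p$ epic. Then $pi=0$, so $\operatorname{tr}f=\operatorname{tr}(pi)=0$.

In both examples below, the terminal object $*$ has no proper subobject in $\mathcal A$. Evaluation and coevaluation for $[x]$ are given by the diagonal $\Delta\subseteq x\times x$. So (1) gives
$$\operatorname{tr}\langle r\rangle=\delta(r\cap\Delta\to *),$$
read as 0 if $r\cap\Delta=\varnothing$.

**Proposition.** *There is a subobject-finite regular Mal'cev category with a degree function for which $\overline{\mathcal T}$ is not abelian.*

*Proof.* Let the objects of $\mathcal A$ be the pairs $(U\subseteq V)$ of finite-dimensional vector spaces over $F=\mathbb F_2$. Morphisms are linear maps preserving the subspaces. Finite limits and images are computed componentwise, so $\mathcal A$ is regular and subobject finite. It is Mal'cev because a reflexive linear relation is an equivalence relation.

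For a surjection $e$, put $\delta(e)=1$ if the induced map on the quotients $V/U$ is bijective, and $\delta(e)=0$ otherwise. This function is multiplicative and equals 1 on identities. By the snake lemma, $\delta(e)=1$ exactly when $\ker e$ has the form $(W\subseteq W)$. So $\delta$ is also invariant under pull-back.

Let $x=(F\subseteq F)$, and let $r\subseteq x\times x$ be the reflexive relation $(\text{diagonal}\subseteq F^2)$. The surjection $r\times_xr\to rr=r$ has kernel $(0\subseteq F)$, so $\langle r\rangle^2=0$. But $\operatorname{tr}\langle r\rangle=\delta(x\to *)=1$. ∎

The failure without the Mal'cev condition is known, for the exact category of nonempty finite sets with $\delta=1$; see [Sn]. Here is a direct check. On a three-element set, let $j$ be the full relation and let $r$ be the relation "$\ne$". Then $rr=rj=jr=jj=j$. So $\langle j\rangle-\langle r\rangle$ has square 0 and trace 1.

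## References

[AK] Y. André, B. Kahn, with an appendix by P. O'Sullivan, *Nilpotence, radicaux et structures monoïdales*, Rend. Sem. Mat. Univ. Padova 108 (2002), 107–291.

[BC] D. Benson, J. Carlson, *Nilpotent elements in the Green ring*, J. Algebra 104 (1986).

[CKP] A. Carboni, G. M. Kelly, M. C. Pedicchio, *Some remarks on Maltsev and Goursat categories*, Appl. Categ. Structures 1 (1993), 385–421.

[CLP] A. Carboni, J. Lambek, M. C. Pedicchio, *Diagram chasing in Mal'cev categories*, J. Pure Appl. Algebra 69 (1991), 271–284.

[CO] J. Comes, V. Ostrik, *On blocks of Deligne's category Rep(S_t)*, Adv. Math. 226 (2011), 1331–1377.

[De] P. Deligne, *La catégorie des représentations du groupe symétrique S_t, lorsque t n'est pas un entier naturel*, in Algebraic Groups and Homogeneous Spaces, Tata Inst. Fund. Res., 2007, 209–273.

[EL] B. Elias, A. Lauda, *Trace decategorification of the Hecke category*, J. Algebra 449 (2016).

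[EO] P. Etingof, V. Ostrik, *On semisimplification of tensor categories*, arXiv:1801.04409.

[FG] J. Flake, J. Gruber, *Monoidal Ringel duality and monoidal highest weight envelopes*, arXiv:2512.19558.

[FM] J. Flake, P. Mader, *Abelian envelopes and quantum groups in Knop's interpolation categories*, arXiv:2611.33152.

[FS] P. Freyd, A. Scedrov, *Categories, Allegories*, North-Holland, 1990.

[Kn] F. Knop, *Tensor envelopes of regular categories*, Adv. Math. 214 (2007), 571–617; arXiv:math/0610552.

[Kn2] F. Knop, *Multiplicities and dimensions in enveloping tensor categories*, arXiv:2209.10337.

[La] T. Y. Lam, *A First Course in Noncommutative Rings*, 2nd ed., Springer, 2001.

[Sn] A. Snowden, *On the representation theory of the symmetry group of the Cantor set*, arXiv:2308.06648.
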